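\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\begin{document}

\title[Non-algebraizable saddle-nodes]{Existence of non-algebraizable saddle-nodes\\ by a residue computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Genzmer and Teyssier proved that infinitely many saddle-node singularities
admit no local chart in which their equation is polynomial. We give a short
proof which uses no classification theorem. It shows that
$x^{2}\dd y=(y+x^{2}\sum_{n\geq2}a_{n}y^{n})\,\dd x$ is non-algebraizable for
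almost every sequence $(a_{n})$ in the unit disc, and that these equations
fall into uncountably many classes.
\end{abstract}

\maketitle

Let $P$ and $Q$ be holomorphic germs having an isolated common zero at the
origin of $\C^{2}$. They define a singular differential equation
\[
P(x,y)\,\dd y=Q(x,y)\,\dd x .
\]
Two such equations are (orbitally) \emph{equivalent} if a germ of
biholomorphism of $(\C^{2},0)$ sends the solution curves of the first to those
of the second. An equation is \emph{algebraizable} if it is equivalent to one
with polynomial coefficients. By the theorems of Poincar\'e and Dulac, this is
the case when the linear part has two non-zero eigenvalues whose ratio is not a
negative real number. It can fail for a \emph{saddle-node}, where exactly one
eigenvalue vanishes.

\begin{thm*}[Genzmer and Teyssier \cite{GT}]
Infinitely many pairwise non-equivalent equations of the form
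$x^{2}\dd y=(y+\mathrm{h.o.t.})\,\dd x$ are not algebraizable.
\end{thm*}

We prove this in a more precise form. To a sequence $\ba=(a_{n})_{n\geq2}$ in
the unit disc $\mathbb{D}$ we attach the saddle-node
\begin{equation}\tag{$E_{\ba}$}
x^{2}\dd y=\bigl(y+x^{2}f(y)\bigr)\,\dd x,\qquad f(y):=\sum_{n\geq2}a_{n}y^{n}.
\end{equation}

\begin{thm}\label{thm:main}
Choose the $a_{n}$ independently and uniformly in $\mathbb{D}$. Then $E_{\ba}$
is almost surely not algebraizable. Moreover, the non-algebraizable equations
$E_{\ba}$ fall into uncountably many equivalence classes.
\end{thm}

The proof in \cite{GT} has three ingredients. The first is the Martinet--Ramis
classification \cite{MR}, including the realization of every modulus and the
analytic dependence of the modulus on parameters. The second is the analyticity
of Dulac's prenormalization. The third is an analytic Baire property of
$\C\{z\}$, later extended in \cite{T}. Other non-algebraizable germs, with
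degenerate linear part, were found by Calsamiglia and Sad \cite{CS} and by
Ram\'irez \cite{R}. Ram\'irez obtains an explicit example from a formal normal
form whose coefficients generate a field of infinite transcendence degree. No
argument based on formal invariants can apply to saddle-nodes, which are all
formally equivalent to polynomial equations.

We keep the guiding idea of \cite{GT}: polynomial equations of given degree
depend on too few parameters. We need none of the three ingredients. Suppose
that $E_{\ba}$ is equivalent to a polynomial equation. We arrange that the
equivalence preserves $x$, and expand it in powers of $y$ along a small circle
$|x|=r$. Each order $n\geq2$ gives a linear differential equation, from which
$a_{n}$ is read off as a residue. So all the $a_{n}$ are holomorphic functions
of the coefficients of the polynomial equation and of two initial values, and
this confines $\ba$ to a set of measure zero. Besides residues, the tools are
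the implicit function theorem and the holomorphic dependence of solutions of a
regular differential equation on parameters and initial values.

Several of the devices have antecedents. The equations $E_{\ba}$ are a variant
of the normal forms of \'Ecalle and Loray \cite{L}, and we work directly with
their coefficients, as \cite{R} does in the formal setting. Correcting an
equivalence by a flow with variable time is classical. Our residue is the
simplest case of the period integrals used by Elizarov \cite{E} and by Sch\"afke
and Teyssier \cite{ST} to compute moduli, and \cite{ST} also exploits their
triangular structure. Initial values are counted as extra parameters in
\cite{T}. No result of these papers is used below. We do not exhibit a specific
non-algebraizable $\ba$, nor do we address genericity among all saddle-nodes.

\section{A measure on the space of coefficients}

We give the set of sequences $\ba$ the product of the normalized area measures
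on $\mathbb{D}$. This is a probability measure. A set is \emph{null} if it is
contained in a set of measure zero.

\begin{lem}\label{lem:null}
Let $(A_{n})_{n\geq2}$ be holomorphic functions on an open set
$\Omega\subset\C^{m}$. The sequences $\ba$ of the form $(A_{n}(\bq))_{n\geq2}$
with $\bq\in\Omega$ form a null set.
\end{lem}

\begin{proof}
For such a sequence, $(a_{2},\dots,a_{m+2})$ lies in the image of the smooth map
$(A_{2},\dots,A_{m+2}):\Omega\to\C^{m+1}$. This image has Lebesgue measure zero,
because the source has smaller dimension than the target.
\end{proof}

\section{Preliminaries}

\subsection{Sliding an equivalence along the flow}

An equivalence need not preserve the variable $x$. We make it do so near the
solution $y=0$, at the price of poles at $x=0$ in its Taylor coefficients.

\begin{lem}\label{lem:slide}
Let $\Phi$ be an equivalence from $E_{\ba}$ to $P\,\dd y=Q\,\dd x$ with
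$D\Phi(0)=\mathrm{Id}$, and put $R:=Q/P$. There exist $\rho>0$ and a function
\[
\psi(x,y)=s(x)+u(x)\Bigl(y+\sum_{n\geq2}v_{n}(x)y^{n}\Bigr),
\]
holomorphic near $\{0<|x|<\rho,\ y=0\}$, such that:
\begin{enumerate}
\item $s$, $u$ and all the $x^{2n-2}v_{n}$ are holomorphic on $|x|<\rho$, with
$s(0)=0$ and $u$ nowhere zero;
\item $P(x,s(x))\neq0$ for $0<|x|<\rho$, and
\begin{equation}\label{eq:conj}
\partial_{x}\psi+\Bigl(\frac{y}{x^{2}}+f(y)\Bigr)\partial_{y}\psi=R(x,\psi).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The vector field $X:=x^{2}\partial_{x}+(y+x^{2}f(y))\partial_{y}$ vanishes at
the origin, has linear part $y\partial_{y}$ and is tangent to $y=0$. Its flow is
therefore holomorphic in $(t,x,y)$ near $\C\times\{(0,0)\}$ and has the form
\[
\varphi^{t}(x,y)=\Bigl(\frac{x}{1-tx},\;y\,M(t,x,y)\Bigr),\qquad M(t,0,0)=e^{t}.
\]
Let $(\alpha,\beta)$ be the coefficient of $x^{2}$ in $\Phi$. Substituting
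$y=x^{2}w$ and using $D\Phi(0)=\mathrm{Id}$, we get
\[
\Phi\bigl(\varphi^{t}(x,x^{2}w)\bigr)=\bigl(x+x^{2}G(t,x,w),\;x^{2}H(t,x,w)\bigr),
\]
where $G$ and $H$ are holomorphic near $\{x=0\}\subset\C^{3}$ and
\[
G(t,0,w)=t+\alpha,\qquad H(t,0,w)=e^{t}w+\beta .
\]
By the implicit function theorem, $G=0$ has a solution $t=\tau(x,w)$,
holomorphic near $(0,0)$, with $\tau(0,w)=-\alpha$. Expand
$H(\tau(x,w),x,w)=\sum_{n\geq0}h_{n}(x)w^{n}$ on a small bidisc. Then
$h_{1}(0)=e^{-\alpha}\neq0$, and for small $x\neq0$ and small $y/x^{2}$ we have
\begin{equation}\label{eq:slide}
\Phi\bigl(\varphi^{\tau(x,\,y/x^{2})}(x,y)\bigr)=\bigl(x,\psi(x,y)\bigr),
\qquad\psi:=\sum_{n\geq0}x^{2-2n}h_{n}(x)y^{n}.
\end{equation}
This gives (1) for small $\rho$, with $s=x^{2}h_{0}$, $u=h_{1}$ and
$v_{n}=x^{2-2n}h_{n}/h_{1}$.

Flowing along $X$, even for a variable time, sends $X$ to a multiple of $X$.
Hence the map \eqref{eq:slide}, like $\Phi$, sends $X$ into the kernel of
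$P\,\dd y-Q\,\dd x$. That is,
\[
P(x,\psi)\;X\psi=x^{2}Q(x,\psi).
\]
On $y=0$ this reads $P(x,s)s'=Q(x,s)$, so a zero of $P$ on the graph of $s$ is
also a zero of $Q$. The singularity being isolated, $P(x,s(x))\neq0$ for small
$x\neq0$. Dividing by $x^{2}P(x,\psi)$ gives \eqref{eq:conj}.
\end{proof}

\subsection{A linear equation solved by two residues}\label{sub:linear}

Fix $r>0$ and let $\gamma$ be the path $x=re^{i\theta}$, $0\leq\theta\leq2\pi$.
A \emph{function on $\gamma$} is a continuous function of $\theta$; its values
at the two ends may differ. We write $\int_{r}^{x}$ for the integral along
$\gamma$ from the starting point, and $\int_{\gamma}$ for the integral along the
whole path. For an integer $k\geq1$ and a function $F$ on $\gamma$, define a
number $L_{k}F$ and a function $S_{k}F$ on $\gamma$ by
\begin{equation}\label{eq:LS}
\begin{aligned}
L_{k}F&:=-\frac{1}{2\pi ik}\int_{\gamma}e^{-k/\xi}F\,\dd\xi,\qquad
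g:=e^{k/x}\int_{r}^{x}e^{-k/\xi}\,(F-L_{k}F)\,\dd\xi,\\
S_{k}F&:=g-\frac{(2k+1)!}{2\pi i\,k^{2k+1}}\;e^{k/x}\int_{\gamma}\xi^{2k}g\,\dd\xi .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:linear}
Let $a\in\C$, let $x^{2k}v$ be holomorphic near the closed disc $|x|\leq r$, and
put
\[
F:=v'+\frac{k}{x^{2}}\,v+a .
\]
Then $a=L_{k}F$, and $v=S_{k}F$ on $\gamma$.
\end{lem}

\begin{proof}
We have $(e^{-k/x}v)'=e^{-k/x}(F-a)$. The left-hand side is the derivative of a
single-valued function, so its integral along $\gamma$ vanishes. Since
$e^{-k/x}$ has residue $-k$ at $0$, we get $a=L_{k}F$. Integrating from $r$ to
$x$ now gives $v=g+c\,e^{k/x}$ for a constant $c$. Finally
$\int_{\gamma}\xi^{2k}v\,\dd\xi=0$, while $x^{2k}e^{k/x}$ has residue
$k^{2k+1}/(2k+1)!$. This determines $c$ and yields $v=S_{k}F$.
\end{proof}

\section{Analyticity of the coefficients and proof of the main theorem}

\begin{defn}
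An \emph{analytic family} with $N\geq0$ parameters is a pair of holomorphic
functions $P(\bp,x,y)$, $Q(\bp,x,y)$ on an open set
$W\subset\C^{N}\times\C^{2}$. Its \emph{members} are the germs at the origin of
the equations $P(\bp,x,y)\,\dd y=Q(\bp,x,y)\,\dd x$, for those $\bp$ such that
$(\bp,0,0)\in W$ and the origin is an isolated singularity.
\end{defn}

The members are not required to be saddle-nodes.

\begin{prop}\label{prop:key}
Consider an analytic family with $N$ parameters. For each rational $r>0$ there
are an open set $\Omega_{r}\subset\C^{N+2}$ and holomorphic functions
$A_{r,n}:\Omega_{r}\to\C$, $n\geq2$, with the following property. If there is an
equivalence $\Phi$ from $E_{\ba}$ to a member of the family, with
$D\Phi(0)=\mathrm{Id}$, then $\ba=(A_{r,n}(\bq))_{n\geq2}$ for some $r$ and some
$\bq\in\Omega_{r}$.
\end{prop}

We first deduce the main theorem, then prove the proposition.

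\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}

We claim that \emph{for any analytic family, the set of $\ba$ such that
$E_{\ba}$ is equivalent to a member is null}. Indeed, the pull-backs of the
equations of the family by all $T\in\mathrm{GL}_{2}(\C)$ form an analytic family
with four more parameters. If $\Phi$ sends $E_{\ba}$ to a member of the original
family and $T=D\Phi(0)$, then $T^{-1}\circ\Phi$ is tangent to the identity and
sends $E_{\ba}$ to a member of the enlarged one. By Proposition~\ref{prop:key}
and Lemma~\ref{lem:null}, all such $\ba$ lie in a countable union of null sets.

The equations with polynomial coefficients of degree at most $d$ form an
analytic family. Taking the union over $d$, we find that the set of $\ba$ with
$E_{\ba}$ algebraizable is null. A single equation is an analytic family with no
parameter, so each equivalence class also accounts for a null set of $\ba$. A
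set of full measure is not a countable union of null sets. Hence the
non-algebraizable $E_{\ba}$ fall into uncountably many classes.\qed

\subsection{Proof of Proposition \ref{prop:key}}

Put $R:=Q/P$, a holomorphic function on the open set $W':=W\setminus\{P=0\}$.

\medskip\noindent\emph{The recursion.}
Suppose that $\Phi$ is tangent to the identity and sends $E_{\ba}$ to the member
with parameter $\bp$. Let $\psi=s+uV$ be given by Lemma~\ref{lem:slide}, where
$V=\sum_{n\geq1}v_{n}y^{n}$ and $v_{1}=1$. Set
\begin{equation}\label{eq:Rj}
R_{j}:=\frac{1}{j!}\,(\partial_{y}^{j}R)(\bp,x,s),
\end{equation}
so that the right-hand side of \eqref{eq:conj} is $\sum_{j\geq0}R_{j}u^{j}V^{j}$.
The terms of order $0$ and $1$ in $y$ give
\begin{equation}\label{eq:su}
s'=R(\bp,x,s),\qquad u'=\Bigl(R_{1}-\frac{1}{x^{2}}\Bigr)u .
\end{equation}
After substituting these and dividing by $u$, equation \eqref{eq:conj} becomes
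\[
\partial_{x}V+\frac{y\,\partial_{y}V-V}{x^{2}}+f(y)\,\partial_{y}V
=\sum_{j\geq2}R_{j}u^{j-1}V^{j}.
\]
For $n\geq2$ the coefficient of $y^{n}$ reads
\begin{equation}\label{eq:vn}
v_{n}'+\frac{n-1}{x^{2}}\,v_{n}+a_{n}=F_{n},
\end{equation}
where
\begin{equation}\label{eq:Fn}
F_{n}:=\sum_{j=2}^{n}R_{j}u^{j-1}
\sum_{\substack{i_{1}+\dots+i_{j}=n\\ i_{1},\dots,i_{j}\geq1}}v_{i_{1}}\cdots v_{i_{j}}
\;-\;\sum_{j=2}^{n-1}j\,a_{n+1-j}\,v_{j}.
\end{equation}
Only the $a_{i}$ and $v_{i}$ with $i<n$ occur in $F_{n}$. By
Lemma~\ref{lem:slide} we can choose a rational $r\in(0,\rho)$ so small that
$(\bp,x,s(x))\in W'$ for $|x|=r$. Lemma~\ref{lem:linear} applies to
\eqref{eq:vn} with $k=n-1$ and gives, on $\gamma$,
\begin{equation}\label{eq:rec}
a_{n}=L_{n-1}F_{n},\qquad v_{n}=S_{n-1}F_{n}\qquad(n\geq2).
\end{equation}

\medskip\noindent\emph{The functions $A_{r,n}$.}
Formulas \eqref{eq:Rj}, \eqref{eq:su}, \eqref{eq:Fn} and \eqref{eq:rec} make
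sense on $\gamma$ whether or not they come from an equivalence, and we now use
them as definitions. For rational $r>0$, let $\Omega_{r}$ be the set of
$\bq=(\bp,s_{0},u_{0})\in\C^{N+2}$ such that the equation $s'=R(\bp,x,s)$ has a
solution along the whole of $\gamma$, starting from $s_{0}$ and with
$(\bp,x,s)\in W'$ throughout. This is a regular differential equation on the
compact interval $0\leq\theta\leq2\pi$, holomorphic in $(\bp,s)$. By the theorem
on dependence on parameters and initial values, $\Omega_{r}$ is open and $s$
belongs to the algebra
\[
\mathcal{A}:=\{\text{continuous functions on }\Omega_{r}\times[0,2\pi],
\text{ holomorphic in }\bq\}.
\]
So do the functions $R_{j}$, and so does the solution
$u=u_{0}\exp\int_{r}^{x}(R_{1}-\xi^{-2})\,\dd\xi$ of the second equation in
\eqref{eq:su}. The operators \eqref{eq:LS} preserve $\mathcal{A}$, since they
only involve multiplication by fixed continuous functions and integration in
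$\theta$. Starting from $v_{1}=1$, formulas \eqref{eq:Fn} and \eqref{eq:rec}
therefore define inductively elements $F_{n}$, $a_{n}$, $v_{n}$ of
$\mathcal{A}$. The element $a_{n}$ does not depend on $\theta$. It is a
holomorphic function on $\Omega_{r}$, determined by the family and by $r$, and
we call it $A_{r,n}$.

Return to an equivalence $\Phi$, with $\bp$, $s$, $u$ and $r$ as in the first
step. Then $\bq:=(\bp,s(r),u(r))$ lies in $\Omega_{r}$. By uniqueness for
\eqref{eq:su}, the functions $s$ and $u$ attached to $\Phi$ agree on $\gamma$
with those attached to $\bq$. In both cases the $a_{n}$ and $v_{n}$ are obtained
from them by the same recursion \eqref{eq:Fn}--\eqref{eq:rec}. Hence
$a_{n}=A_{r,n}(\bq)$ for all $n\geq2$.\qed

\subsection{Algebraic coefficients}

Theorem~\ref{thm:main} remains true if, in the definition of algebraizability,
$P$ and $Q$ may be any holomorphic germs algebraic over $\C(x,y)$. This covers
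the singularities of foliations on smooth projective surfaces. For this
complement only, we quote the Artin--Mazur theorem \cite{AM} (see also
\cite{AMR}): finitely many algebraic germs vanishing at the origin are among the
components of the solution $\mathbf{z}(x,y)$, with $\mathbf{z}(0,0)=0$, of a
system $K(x,y,\mathbf{z})=0$, where $K:\C^{2}\times\C^{m}\to\C^{m}$ is
polynomial, $K(0)=0$ and $\partial_{\mathbf{z}}K(0)$ is invertible. For fixed
$m$ and bounded degree, such maps $K$ form an open subset of a
finite-dimensional vector space, and $\mathbf{z}$ is holomorphic in $(K,x,y)$ by
the implicit function theorem. The equations with algebraic coefficients are
thus members of countably many analytic families, and the claim of
Section~\ref{sub:main} applies to each of them.

\end{document}
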